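\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}
\usepackage{titlesec}

\titleformat{\section}[hang]{\bfseries\Large}{\thesection.}{1ex}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[theorem]{Example}}
\newcommand{\proof}{\noindent {\em Proof\ }: }
\def\endofproof{$\mbox{ }\hfill\Box$\par\vspace{1.8mm}}

\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cP{{\cal P}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\cW{{\cal W}}
\def\cl#1{\overline{#1}}

\title{Monotone monolithicity and fragmentability \\ of compact spaces}
\author{Claude}
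\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a compact space is monotonically monolithic if and only if it is a fragmentable Corson compactum. It follows, in ZFC, that every such space has a dense completely metrisable subspace, that it is metrisable as soon as it satisfies the countable chain condition, and that the dual ball of its Banach space of continuous functions is again monotonically monolithic. Among the examples is a fragmentable Corson compactum $K$ for which $C(K)^*$ has no equivalent strictly convex dual norm.
\end{abstract}

\section{Introduction}\label{intro}

A space is monolithic when the closure of each infinite subset $A$ has a network of cardinality at most $|A|$. V.V.~Tkachuk [2009] called it {\em monotonically monolithic} when such networks can be chosen externally, and so as to depend monotonically and continuously on $A$. Every space satisfying the condition (G) of P.J.~Collins and A.W.~Roscoe [1984] is of this kind. For compact spaces, G.~Gruenhage [2012] located the notion between two classes that come from Banach space theory: every Gul'ko compactum is monotonically monolithic, and every monotonically monolithic compactum is Corson. Neither implication can be reversed [Gruenhage, 2012; Tkachuk, 2012]. M.~C\'uth [2014] then showed that, for compact spaces, monotone monolithicity agrees with its countable version and with the Collins--Roscoe property, and he characterised it by systems of retractions together with networks.

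This leaves the problem of recognising {\em which} Corson compacta are monotonically monolithic, and in particular of deciding whether they share the structure theory of Gul'ko compacta. (Questions of this kind go back to the problem lists in [Tkachuk, 2009, 2012].) The two classes behave very differently. A Gul'ko compactum has a dense metrisable subspace [Leiderman, 1985; Gruenhage, 1987], and its weight equals its cellularity [Argyros and Negrepontis, 1983]. A Corson compactum need not have a dense metrisable subspace [Todor\v{c}evi\'c, 1981], and it is well known that ZFC does not decide whether those with the countable chain condition are metrisable.

We solve this problem by showing that the missing ingredient is {\em fragmentability}, in the sense of J.E.~Jayne and C.A.~Rogers [1985]. The main step turns a monotone assignment of networks into a fragmenting metric (Proposition \ref{main-step}). Conversely, every fragmentable and hereditarily meta-Lindel\"of compactum has the Collins--Roscoe property. For compact spaces we thus obtain (Theorem \ref{main})
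$$\begin{array}{c}\mbox{monotonically}\\ \mbox{monolithic}\end{array}
\ \Longleftrightarrow\
\begin{array}{c}\mbox{fragmentable}\\ \mbox{and Corson}\end{array}
\ \Longleftrightarrow\
\begin{array}{c}\mbox{fragmentable and}\\ \mbox{hereditarily meta-Lindel\"of.}\end{array}$$
Both structure theorems for Gul'ko compacta therefore extend to all monotonically monolithic compacta (Corollary \ref{structure}), and monotone monolithicity of $K$ depends only on the isomorphism class of the Banach space $C(K)$ (Corollary \ref{banach}). Read from right to left, the theorem gives a combinatorial test for the fragmentability of a Corson compactum. The last section applies this test to adequate families of sets. There we find a fragmentable Corson compactum which is neither descriptive nor a Gruenhage space (Example \ref{no-star}), so that ``fragmentable'' cannot be replaced by either of these stronger properties.

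All spaces are Hausdorff. For undefined topological terms the reader may consult [Engelking, 1989].

\section{Networks and scattered partitions}\label{prelim}

This section fixes the terminology and collects three facts about well-ordered partitions. Concrete spaces appear in Section \ref{examples}.

A family $\cN$ of subsets of a space $X$ is a {\em network at} $x\in X$ when each neighbourhood $U$ of $x$ in $X$ satisfies $x\in N\subseteq U$ for some $N\in\cN$. It is a {\em network} when it is a network at every point. The following notions come from [Tkachuk, 2009; Alas, Tkachuk and Wilson, 2009].

\begin{definition}\label{mm}
A space $X$ is {\em monotonically monolithic} if to each $A\subseteq X$ one can assign a family $\cO(A)$ of at most $|A|+\omega$ subsets of $X$ in such a way that
\begin{enumerate}
\item $\cO(A)$ is a network at each point of $\cl{A}$,
\item $A\subseteq B$ implies $\cO(A)\subseteq\cO(B)$,
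\item $\cO(\bigcup_\xi A_\xi)=\bigcup_\xi\cO(A_\xi)$ for each non-empty increasing well-ordered family $(A_\xi)_\xi$.
\end{enumerate}
It is {\em monotonically $\omega$-monolithic} if this can be done for the countable subsets of $X$, the third condition being imposed on increasing sequences.
\end{definition}

In two stronger conditions, the assignment is generated by single points [Collins and Roscoe, 1984; Dow, Junnila and Pelant, 2006]. An indexed family of sets is {\em point-countable} when each point lies in the $i$-th set for only countably many indices $i$.

\begin{definition}\label{cr}
A space $X$ has the {\em Collins--Roscoe property} if there are countable families $\cW(y)$ of subsets of $X$, one for each $y\in X$, such that, for every $A\subseteq X$, the family $\bigcup_{y\in A}\cW(y)$ is a network at each point of $\cl{A}$. A family $(N_i)_{i\in I}$ of subsets of $X$ is {\em point-countably expandable} if there is a point-countable family of open sets $(G_i)_{i\in I}$ with $N_i\subseteq G_i$ for all $i$.
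\end{definition}

A compact space is {\em Corson} if, for some set $\Gamma$, it embeds in the subspace of $\mathbb{R}^\Gamma$ formed by the points with countable support. A space is {\em hereditarily meta-Lindel\"of} if every family of open sets has a point-countable open refinement with the same union. We shall use two published results on these notions:
\begin{enumerate}
\item[(A)] every monotonically $\omega$-monolithic compact space is Corson [Gruenhage, 2012, Corollary 2.2];
\item[(B)] every Corson compactum is hereditarily meta-Lindel\"of [Yakovlev, 1980; Gruenhage, 1984].
\end{enumerate}

\begin{definition}\label{frag}
A space $X$ is {\em fragmentable} if there is a metric on the set $X$ such that every non-empty $A\subseteq X$ has non-empty relatively open subsets of arbitrarily small diameter. A {\em scattered partition} of $X$ is a well-ordered partition $(P_\xi)_{\xi<\lambda}$ into non-empty sets, its {\em pieces}, such that $\bigcup_{\eta\leq\xi}P_\eta$ is open for each $\xi<\lambda$.
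\end{definition}

In a scattered partition the sets $\bigcup_{\eta<\xi}P_\eta$ are open too. Moreover, if $P_\xi$ is the first piece that meets a given set $A$, then $A\cap P_\xi$ is relatively open in $A$.

The link between the two notions in Definition \ref{frag} is due to N.K.~Ribarska [1987]. We need her construction as well as its outcome, so we give the details.

\begin{lemma}\label{refine}
Let $\cP$ be a scattered partition of a regular space $X$. For each $P\in\cP$, let certain subsets of $P$ be called $P$-small. Suppose that subsets of $P$-small sets are $P$-small, and that each non-empty $A\subseteq P$ has a non-empty relatively open $P$-small subset. Then $X$ has a scattered partition such that, for each of its pieces $Q$, there is $P\in\cP$ for which $Q$ is $P$-small and $\cl{Q}\subseteq P$.
\end{lemma}
\proof
Fix $P\in\cP$. Let $O'$ be the union of the pieces before $P$ and put $O=O'\cup P$; both sets are open. Given a non-empty $A\subseteq P$, take a non-empty relatively open $P$-small $A'\subseteq A$, and an open neighbourhood $V$ of some point of $A'$ with $\cl{V}\subseteq O$. Then $s(A):=A'\cap V$ is non-empty, relatively open in $A$ and $P$-small. Its closure lies in $O$ and misses the open set $O'$, so it lies in $P$.

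Define $Q_\xi=s(P\setminus\bigcup_{\eta<\xi}Q_\eta)$ by recursion, until $P$ is exhausted. By induction on $\xi$, each $\bigcup_{\eta\leq\xi}Q_\eta$ is of the form $P\cap H$ with $H$ open in $X$. Hence
$$O'\cup\bigcup_{\eta\leq\xi}Q_\eta=O'\cup(O\cap H)$$
is open. Doing this for every $P$, and ordering the new pieces lexicographically, gives the required partition.
\endofproof

When $(\cP_n)_{n<\omega}$ is a sequence of partitions of $X$, we write $P_n(x)$ for the piece of $\cP_n$ that contains $x$. We call the sequence a {\em $\sigma$-scattered network} when each $\cP_n$ is a scattered partition and $\bigcup_n\cP_n$ is a network. In that case distinct points $x,y$ are separated by some $\cP_n$, and
\begin{equation}\label{metric}
d(x,y)=2^{-\min\{n\,\mid\,P_n(x)\neq P_n(y)\}},\qquad d(x,x)=0
\end{equation}
defines an ultrametric on $X$.

\begin{proposition}\label{ribarska}
A compact space is fragmentable if and only if it has a $\sigma$-scattered network.
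\end{proposition}
\proof
Suppose that $(\cP_n)_n$ is a $\sigma$-scattered network and let $A$ be non-empty. Intersect $A$ with the first piece of $\cP_0$ that meets it, intersect the result with the first piece of $\cP_1$ that meets it, and continue up to $\cP_n$. This gives a non-empty relatively open subset of $A$ whose diameter for the metric in \eqref{metric} is less than $2^{-n}$.

Conversely, let a metric fragment the compact space $K$. Starting from $\cP_0=\{K\}$, Lemma \ref{refine} provides scattered partitions $\cP_n$ such that $P_{n+1}(x)$ has diameter at most $2^{-n}$ and $\cl{P_{n+1}(x)}\subseteq P_n(x)$ for all $x$. The compact sets $\cl{P_n(x)}$ decrease to $\{x\}$, so each neighbourhood of $x$ contains one of them.
\endofproof

The last fact belongs to the circle of ideas of [Dow, Junnila and Pelant, 2006], and we claim no novelty for it.

\begin{lemma}\label{expand}
In a hereditarily meta-Lindel\"of space $X$, every scattered partition is point-countably expandable. Hence so is every $\sigma$-scattered network.
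\end{lemma}
\proof
Let $(P_\xi)_{\xi<\lambda}$ be a scattered partition and put $O_\mu=\bigcup_{\xi<\mu}P_\xi$. By induction on $\mu\leq\lambda$ we find a point-countable family of open sets $(G^\mu_\xi)_{\xi<\mu}$ with $P_\xi\subseteq G^\mu_\xi$. For $\mu=0$ there is nothing to do, and at a successor step it suffices to add $X$ to the previous family.

If $\mu$ is a limit ordinal, take a point-countable open refinement $\cV$ of $\{O_\nu\mid\nu<\mu\}$ with union $O_\mu$. Choose $\nu(V)<\mu$ with $V\subseteq O_{\nu(V)}$ for each $V\in\cV$, and put
$$G^\mu_\xi=\bigcup\Big\{V\cap G^{\nu(V)}_\xi\ \Big|\ V\in\cV,\ \xi<\nu(V)\Big\}.$$
For $\xi<\mu$, a point of $P_\xi$ lies in some $V\in\cV$, and then $\xi<\nu(V)$ because the pieces are disjoint. So $P_\xi\subseteq G^\mu_\xi$. Any point lies in countably many $V\in\cV$, and for each of these it lies in $G^{\nu(V)}_\xi$ for countably many $\xi$. So the new family is point-countable.

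The second claim follows because a countable union of point-countable families is point-countable.
\endofproof

\section{Monotone monolithicity and fragmentability}\label{results}

We now produce a $\sigma$-scattered network from an assignment $\cO$ as in Definition \ref{mm}. The idea is to mark a point in each piece, and to make all later pieces decide the closed sets that $\cO$ attaches to the marked points: a piece is either contained in such a set or disjoint from it. Along a decreasing sequence of pieces the marked points have a cluster point, and the decisions force the pieces to converge to it. (One may think of this as a winning strategy in the fragmenting game of [Kenderov and Moors, 1999].)

Compactness serves only to find the cluster point, so we work a little more generally. A Tychonoff space is {\em \v{C}ech-complete} if and only if it has a {\em complete} sequence of open covers $(\cC_n)_n$ [Engelking, 1989, Theorem 3.9.2]. Completeness means that a family of closed sets with the finite intersection property has non-empty intersection whenever, for each $n$, one of its members is contained in a member of $\cC_n$. For a compact space $K$ one can take $\cC_n=\{K\}$.

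\begin{proposition}\label{main-step}
Every monotonically $\omega$-monolithic \v{C}ech-complete space has a $\sigma$-scattered network.
\end{proposition}
\proof
Let $\cO$ be as in Definition \ref{mm}, and let $(\cC_n)_n$ be a complete sequence of open covers of the space $X$. Choose a point $c(P)$ in each non-empty $P\subseteq X$. For each non-empty finite $F\subseteq X$, fix an enumeration $\cO(F)=\{N(F,k)\mid k<\omega\}$, repetitions being allowed.

We construct scattered partitions $\cP_n$, each refining the previous one, starting with $\cP_0=\{X\}$. Suppose that $\cP_0,\ldots,\cP_n$ are given. For $x\in X$ and $i\leq n$ put
$$a_i(x)=c(P_i(x)),\qquad F_i(x)=\{a_0(x),\ldots,a_i(x)\},$$
and consider the finite family of closed sets
$$\cE_n(x)=\Big\{\cl{N(F_i(x),k)}\ \Big|\ i,k\leq n\Big\}.$$
Because the partitions refine each other, this family depends only on the piece $P=P_n(x)$. Call a subset of $P$ {\em $P$-small} if it lies in a member of $\cC_n$ and, for each $E\in\cE_n(x)$, it is contained in $E$ or disjoint from $E$. Subsets of $P$-small sets are clearly $P$-small.

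Let $A\subseteq P$ be non-empty. Intersect it with a member of $\cC_n$ that meets it. Then go through the finitely many $E\in\cE_n(x)$ in turn: if the current set is contained in $E$, keep it, and otherwise remove $E$ from it. As each $E$ is closed, the outcome is a non-empty relatively open $P$-small subset of $A$. Lemma \ref{refine} therefore gives a scattered partition $\cP_{n+1}$ such that, for every $x\in X$,
\begin{enumerate}
\item[(i)] $\cl{P_{n+1}(x)}\subseteq P_n(x)$,
\item[(ii)] $P_{n+1}(x)$ is contained in a member of $\cC_n$,
\item[(iii)] $P_{n+1}(x)$ is contained in each member of $\cE_n(x)$ that it meets.
\end{enumerate}

It remains to show that the pieces form a network. Fix $x\in X$ and put
$$T_n=\cl{\{a_j(x)\mid j\geq n\}}.$$
These non-empty closed sets decrease, and $T_{n+1}\subseteq P_n(x)$ by (i). By (ii) it follows that $T_{n+2}$ lies in a member of $\cC_n$. Completeness thus provides a point $a\in\bigcap_nT_n$. This point belongs to every $P_n(x)$, and to the closure of the countable set $A=\bigcup_iF_i(x)$.

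Let $U$ be any neighbourhood of $a$. The family $\cO(A)=\bigcup_i\cO(F_i(x))$ is a network at $a$ and $X$ is regular, so there are $i$ and $k$ with
$$a\in E:=\cl{N(F_i(x),k)}\subseteq U.$$
For $n=\max\{i,k\}$ we have $E\in\cE_n(x)$, and $P_{n+1}(x)$ meets $E$ because both sets contain $a$. By (iii),
$$x\in P_{n+1}(x)\subseteq E\subseteq U.$$
Thus $x$ lies in every neighbourhood of $a$, which means that $x=a$. The last display now says that $\{P_n(x)\mid n<\omega\}$ is a network at $x$.
\endofproof

Combining this with Section \ref{prelim} gives the characterisation. The equivalence of its first three conditions is C\'uth's [2014], and is reproved along the way.

\begin{theorem}\label{main}
For a compact space $K$, the following conditions are equivalent:
\begin{enumerate}
\item\label{t1} $K$ is monotonically $\omega$-monolithic,
\item\label{t2} $K$ is monotonically monolithic,
\item\label{t3} $K$ has the Collins--Roscoe property,
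\item\label{t4} $K$ has a point-countably expandable network,
\item\label{t5} $K$ is fragmentable and hereditarily meta-Lindel\"of,
\item\label{t6} $K$ is fragmentable and Corson.
\end{enumerate}
\end{theorem}
\proof
$(\ref{t1}\Rightarrow\ref{t6})$ By Propositions \ref{main-step} and \ref{ribarska}, $K$ is fragmentable. It is Corson by (A).

$(\ref{t6}\Rightarrow\ref{t5})$ This is (B).

$(\ref{t5}\Rightarrow\ref{t4})$ Proposition \ref{ribarska} gives a $\sigma$-scattered network, which is point-countably expandable by Lemma \ref{expand}.

$(\ref{t4}\Rightarrow\ref{t3})$ Let $(N_i)_i$ be a network and $(G_i)_i$ a point-countable family of open sets with $N_i\subseteq G_i$. The families $\cW(y)=\{N_i\mid y\in G_i\}$ are countable. If $U$ is a neighbourhood of a point $x\in\cl{A}$, take $i$ with $x\in N_i\subseteq U$. The open set $G_i$ contains $x$, hence it contains some $y\in A$, and then $N_i\in\cW(y)$.

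$(\ref{t3}\Rightarrow\ref{t2}\Rightarrow\ref{t1})$ For the first implication put $\cO(A)=\bigcup_{y\in A}\cW(y)$. For the second, restrict $\cO$ to countable sets.
\endofproof

We can now extend the two structure theorems for Gul'ko compacta that were quoted in the Introduction.

\begin{corollary}\label{structure}
Every infinite monotonically monolithic compact space has a dense, completely metrisable $G_\delta$-subspace, and its weight equals its cellularity. In particular, a monotonically monolithic compact space with the countable chain condition is metrisable.
\end{corollary}
\proof
Let $(\cP_n)_n$ be a $\sigma$-scattered network of the space $K$. The rest of the argument is the usual one for fragmentable compacta. Let $D_n$ be the union of the interiors of the pieces of $\cP_n$. A non-empty open set has an open intersection with the first piece that it meets, so $D_n$ is dense. By Baire's theorem $D=\bigcap_nD_n$ is a dense $G_\delta$-set.

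For $x\in D$, the sets $P_0(x)\cap\cdots\cap P_n(x)$ are neighbourhoods of $x$ and form a network at $x$. They are also the balls around $x$ for the metric in \eqref{metric}. This metric therefore induces the topology of $D$. Being metrisable and \v{C}ech-complete, $D$ is completely metrisable.

Density and cellularity agree for metrisable spaces, and $D$ has the same cellularity $\kappa$ as $K$. So $K$ has a dense subset $A$ of cardinality $\kappa$, and $\cO(A)$ is a network for $K$ of cardinality at most $\kappa$. The weight of a compact space equals its network weight, and it is never smaller than the cellularity.
\endofproof

To pass to Banach spaces we need two more published results. Write $B(K)$ for the closed unit ball of $C(K)^*$ with the weak$^*$ topology.
\begin{enumerate}
\item[(C)] If $K$ is a Corson compactum on which every Radon probability measure has separable support, then $B(K)$ is Corson [Argyros, Mercourakis and Negrepontis, 1988].
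\item[(D)] If $K$ is a fragmentable compactum, then $B(K)$ is fragmentable and $C(K)$ is a weak Asplund space [Ribarska, 1987].
\end{enumerate}

\begin{corollary}\label{banach}
A compact space $K$ is monotonically monolithic if and only if $B(K)$ is. In that case $C(K)$ is weak Asplund, and every compact space $L$ for which there is a bounded linear operator $C(K)\to C(L)$ with dense range is monotonically monolithic too.
\end{corollary}
\proof
Condition \ref{t6} in Theorem \ref{main} passes to closed subspaces. As $K$ embeds in $B(K)$, this proves one implication.

Suppose that $K$ is monotonically monolithic. The support of a Radon probability measure on $K$ is closed and has the countable chain condition, so it is metrisable by Corollary \ref{structure}, and hence separable. By Theorem \ref{main}, (C) and (D), the space $B(K)$ is Corson and fragmentable, hence monotonically monolithic, and $C(K)$ is weak Asplund.

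Finally, if $T\colon C(K)\to C(L)$ has dense range and norm at most $1$, then its adjoint is injective and weak$^*$-continuous. It thus embeds $B(L)$, and with it $L$, in $B(K)$.
\endofproof

\section{Examples}\label{examples}

\begin{example}[Gul'ko and Radon--Nikod\'ym compacta]\label{classical}
Gul'ko compacta are Corson and fragmentable [Gruenhage, 1987; Ribarska, 1987], so Theorem \ref{main} accounts for Gruenhage's [2012] result that they have the Collins--Roscoe property.

A compact space $K$ is Corson if and only if $K\times K$ is hereditarily meta-Lindel\"of [Gruenhage, 1984]. The square is needed in general: the double arrow space is hereditarily Lindel\"of but not Corson. By Theorem \ref{main} it is not needed when $K$ is fragmentable. For instance, Radon--Nikod\'ym compacta are fragmentable [Namioka, 1987], and those that are Corson are Eberlein [Orihuela, Schachermayer and Valdivia, 1991]. So every hereditarily meta-Lindel\"of Radon--Nikod\'ym compactum is Eberlein.
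\end{example}

\begin{example}[Adequate families]\label{adequate}
A family $\cA$ of subsets of a set $\Gamma$ is {\em adequate} [Talagrand, 1979] if it contains the singletons, and a set belongs to $\cA$ precisely when all its finite subsets do. Such a family is a closed subspace $K_\cA$ of $2^\Gamma$, with basic open sets
$$[F,E]=\{y\in\cA\mid F\subseteq y,\ y\cap E=\emptyset\}\qquad(F,E\subseteq\Gamma\mbox{ finite}).$$
Assume that all members of $\cA$ are countable, so that $K_\cA$ is Corson. We claim that $K_\cA$ is fragmentable if and only if the following condition holds:
\begin{enumerate}
\item[(E)] to each finite $F\in\cA$ one can assign a countable family $\cB(F)$ of subsets of $\Gamma$ such that, whenever $y\in\cA$ and $a\in\Gamma\setminus y$, there are a finite $F\subseteq y$ and a $B\in\cB(F)$ with $y\subseteq B$ and $a\notin B$.
\end{enumerate}
By Theorem \ref{main} it suffices to compare (E) with the Collins--Roscoe property.

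Given families $\cW(y)$ as in Definition \ref{cr}, put $\cB(F)=\{\bigcup N\mid N\in\cW(F)\}$. Any $y\in\cA$ is in the closure of the set of its finite subsets. So for $a\notin y$ there are a finite $F\subseteq y$ and an $N\in\cW(F)$ with $y\in N\subseteq[\emptyset,\{a\}]$, and $B=\bigcup N$ is as required in (E).

Conversely, assume (E). Let $\cW(y)$ consist of all the sets
$$\{z\in\cA\mid F\subseteq z\subseteq B_1\cap\cdots\cap B_r\},$$
where $F\subseteq y$ is finite, $r\geq0$, and each $B_j$ belongs to $\cB(F_j)$ for some $F_j\subseteq F$. This family is countable because $y$ is. Suppose that $x\in\cl{A}$ and $x\in[F_0,\{a_1,\ldots,a_r\}]$. For each $j$ choose a finite $F_j\subseteq x$ and a $B_j\in\cB(F_j)$ with $x\subseteq B_j$ and $a_j\notin B_j$. Put $F=F_0\cup F_1\cup\cdots\cup F_r$. Some $y\in A$ contains $F$. The displayed set then belongs to $\cW(y)$, contains $x$, and lies in the given neighbourhood of $x$.
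\end{example}

\begin{example}[Chains in a tree]\label{trees}
Let $T$ be a tree without uncountable chains, and $\cA$ the adequate family of its chains. A subset of $T$ is {\em special} if it is a countable union of antichains. We show that $K_\cA$ is fragmentable if and only if $T$ is special.

If $T$ is the union of antichains $A_n$, put $\cB(F)=\{F\cup(T\setminus A_n)\mid n<\omega\}$. Given a chain $y$ and $a\in A_n\setminus y$, the set $F=y\cap A_n$ has at most one element, and $F\cup(T\setminus A_n)$ contains $y$ but not $a$. So (E) holds.

Conversely, assume (E). For a non-minimal $t\in T$, apply it to the chain $y$ of strict predecessors of $t$ and to $a=t$. This gives a finite $F_t\subseteq y$ and a set $B_t\in\cB(F_t)$. Let $r(t)<t$ be an upper bound of $F_t$. If $t<t'$, then $t\in B_{t'}\setminus B_t$, so the nodes with a common value of $B_t$ form an antichain. On a fibre of $r$ only countably many values of $B_t$ occur, because each node has countably many predecessors. Hence all fibres of $r$ are special. By the pressing-down lemma for trees [Todor\v{c}evi\'c, 1981], a regressive map on the non-minimal nodes of a non-special tree of height at most $\omega_1$ is constant on a non-special set. So $T$ is special.

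For example, the bounded well-ordered sets of rationals, ordered by end-extension, form a non-special tree (a classical result of Kurepa). The Corson compactum of its chains is therefore not fragmentable.
\end{example}

\begin{example}[Sets of order type at most $\omega$]\label{short}
Let $\cA$ be an adequate family on $\omega_1$ all of whose members have order type at most $\omega$. Then $K_\cA$ is fragmentable. Indeed, let $\cB(F)$ consist of $F$ itself, the set
$$C_F=\{\alpha<\omega_1\mid F\cup\{\alpha\}\in\cA\},$$
and the sets $\omega_1\setminus\{\alpha\}$ for $\alpha$ below some element of $F$. Suppose that $y\in\cA$ and $a\notin y$. If $y$ is finite, take $B=F=y$. If $a<\beta$ for some $\beta\in y$, take $F=\{\beta\}$ and $B=\omega_1\setminus\{a\}$. In the remaining case $y\cup\{a\}$ has order type $\omega+1$, so $F\cup\{a\}\notin\cA$ for some finite $F\subseteq y$. Then $C_F$ contains $y$ but not $a$. Thus (E) holds.
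\end{example}

Gul'ko compacta are fragmentable for a stronger reason: they are {\em Gruenhage spaces} [Gruenhage, 1987; Ribarska, 1987], and they are {\em descriptive}, that is, they have a $\sigma$-isolated network. Following J.~Orihuela, R.J.~Smith and S.~Troyanski [2012], a space has {\em property} $(*)$ if there are families $\cU_n$ ($n<\omega$) of open sets such that, for any two distinct points $x$ and $y$, there is an $n$ for which $\bigcup\cU_n$ meets $\{x,y\}$ while no member of $\cU_n$ contains both points. They prove that every Gruenhage space has $(*)$, and that a compact space $K$ has $(*)$ whenever $C(K)^*$ has an equivalent strictly convex dual norm. Such a norm exists when $K$ is descriptive [Raja, 2003].

The next example shows that monotone monolithicity implies none of these properties. Adequate families defined from a function on pairs of countable ordinals were used before in [Argyros and Mercourakis, 1993]. What matters here is that the constraint on a pair involves only the elements {\em between} its two members.

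\begin{example}[A fragmentable Corson compactum without $(*)$]\label{no-star}
Fix an injection $e_\beta\colon\beta\to\omega$ for each $\beta<\omega_1$, and put
$$\cA=\Big\{y\subseteq\omega_1\ \Big|\ |y\cap(\alpha,\beta)|\leq e_\beta(\alpha)\mbox{ for all $\alpha<\beta$ in $y$}\Big\},$$
where $(\alpha,\beta)$ is the open interval of ordinals. This family is adequate. Taking $\alpha=\min y$ shows that each element of a set $y\in\cA$ has finitely many predecessors in $y$. By Example \ref{short}, $K=K_\cA$ satisfies all the conditions in Theorem \ref{main}.

Let $(\cU_n)_n$ be any sequence of families of open subsets of $K$. We construct two points for which the requirement in $(*)$ fails. By an {\em $n$-box} we mean a pair $(F,E)$ of disjoint finite sets such that $F\in\cA$ and $[F,E]$ lies in a member of $\cU_n$. Call $n$ {\em bounded} if there is a $\gamma_n<\omega_1$ such that $F\cap\gamma_n\neq\emptyset$ for every $n$-box $(F,E)$.

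If $n$ is not bounded, choose for each $\gamma<\omega_1$ an $n$-box $(F^n_\gamma,E^n_\gamma)$ with $F^n_\gamma\cap\gamma=\emptyset$. There are an uncountable $I_n\subseteq\omega_1$ and an $l_n<\omega$ such that $|F^n_\gamma|=l_n$ for all $\gamma\in I_n$. For $m<\omega$ the sets
$$D^{n,m}_\gamma=E^n_\gamma\cup\bigcup_{\beta\in F^n_\gamma}\{\alpha<\beta\mid e_\beta(\alpha)<m\}$$
are finite, because each $e_\beta$ is injective. The $\Delta$-system lemma gives an uncountable $I_{n,m}\subseteq I_n$ and a finite set $R_{n,m}$ such that
$$D^{n,m}_\gamma\cap D^{n,m}_{\gamma'}=R_{n,m}\qquad\mbox{for distinct }\gamma,\gamma'\in I_{n,m}.$$
Let $a<\omega_1$ be larger than all the ordinals $\gamma_n$ and all the elements of the sets $R_{n,m}$.

We define increasing sequences of finite sets $s_n\in\cA$ and $Z_n\subseteq\omega_1$, with $\min s_n=a$ and $s_n\cap Z_n=\emptyset$. Start with $s_0=\{a\}$ and $Z_0=\emptyset$. If $n$ is bounded, put $s_{n+1}=s_n$ and $Z_{n+1}=Z_n$. Otherwise let $m=|s_n|+l_n$. Since $s_n$ misses $R_{n,m}$, each of its elements belongs to $D^{n,m}_\gamma$ for at most one $\gamma\in I_{n,m}$. We can therefore choose $\gamma=\gamma(n)\in I_{n,m}$, larger than all elements of $s_n\cup Z_n$, such that $D^{n,m}_\gamma\cap s_n=\emptyset$. Put
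$$s_{n+1}=s_n\cup F^n_\gamma,\qquad Z_{n+1}=Z_n\cup E^n_\gamma.$$
These two sets are disjoint: $F^n_\gamma$ lies above $Z_n$ and misses $E^n_\gamma$, and $s_n$ misses both $Z_n$ and $E^n_\gamma$. To see that $s_{n+1}\in\cA$, note that $F^n_\gamma$ lies above $s_n$. The constraint thus continues to hold for pairs inside $s_n$ and for pairs inside $F^n_\gamma$. For $\alpha\in s_n$ and $\beta\in F^n_\gamma$ we have $\alpha\notin D^{n,m}_\gamma$, so that $e_\beta(\alpha)\geq m=|s_{n+1}|$.

Now $x=\bigcup_ns_n$ and $y=x\setminus\{a\}$ are distinct points of $K$, and both miss $\bigcup_nZ_n$. If $n$ is not bounded, both points lie in $[F^n_{\gamma(n)},E^n_{\gamma(n)}]$, hence in one member of $\cU_n$. If $n$ is bounded, neither lies in $\bigcup\cU_n$: otherwise there would be an $n$-box $(F,E)$ with $F\subseteq x$, whereas $x\cap\gamma_n=\emptyset$. So $K$ does not have $(*)$.

Consequently this monotonically monolithic compactum is neither descriptive nor a Gruenhage space. By Corollary \ref{banach}, the Banach space $C(K)$ is weak Asplund and its dual ball is a fragmentable Corson compactum, yet $C(K)^*$ has no equivalent strictly convex dual norm.
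\end{example}

We end with a use of Proposition \ref{main-step} outside the compact setting.

\begin{example}[\v{C}ech-complete spaces with open (G)]\label{open-G}
A space satisfies {\em open} (G) if it has the Collins--Roscoe property with families $\cW(y)$ that consist of open sets. The point-countable base problem [Collins, Reed and Roscoe, 1990] asks whether such a space must have a point-countable base. We do not settle that problem here, but the answer is affirmative when the space $X$ is \v{C}ech-complete.

First we recall the known argument that $X$ is hereditarily meta-Lindel\"of. For a point $x$ of an open set $U$, let $A$ be the set of those $y$ for which no $W\in\cW(y)$ satisfies $x\in W\subseteq U$. Then $x\notin\cl{A}$, so $V(x,U)=U\setminus\cl{A}$ is an open neighbourhood of $x$. Given a well-ordered family $\cU$ of open sets, replace each $U\in\cU$ by the union $U'$ of the sets $V(x,U)$, taken over all $x$ for which $U$ is the first member of $\cU$ containing $x$. This is a refinement with the same union. If $y\in U'$, then $U$ is the first member of $\cU$ that contains some particular $W\in\cW(y)$, so the refinement is point-countable.

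By Proposition \ref{main-step} and Lemma \ref{expand}, $X$ has a network $(N_i)_i$ of non-empty sets and a point-countable family of open sets $G_i\supseteq N_i$. Choose $c_i\in N_i$. The open sets
$$W\cap G_i\qquad(W\in\cW(c_i))$$
form a point-countable family. Any $x\in X$ lies in the closure of $\{c_i\mid x\in N_i\}$. So for each neighbourhood $U$ of $x$ there are an index $i$ with $x\in N_i$ and a $W\in\cW(c_i)$ with $x\in W\subseteq U$. Then $x\in W\cap G_i\subseteq U$, and the family is a base.
\end{example}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}\small
\item O.T. Alas, V.V. Tkachuk and R.G. Wilson [2009], A broader context for monotonically monolithic spaces, {\em Acta Math. Hungar.} 125, 369--385.
\item S. Argyros and S. Mercourakis [1993], On weakly Lindel\"of Banach spaces, {\em Rocky Mountain J. Math.} 23, 395--446.
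\item S. Argyros, S. Mercourakis and S. Negrepontis [1988], Functional-analytic properties of Corson-compact spaces, {\em Studia Math.} 89, 197--229.
\item S. Argyros and S. Negrepontis [1983], On weakly $K$-countably determined spaces of continuous functions, {\em Proc. Amer. Math. Soc.} 87, 731--736.
\item P.J. Collins, G.M. Reed and A.W. Roscoe [1990], The point-countable base problem, in: {\em Open Problems in Topology} (J. van Mill and G.M. Reed, eds.), North-Holland, 237--250.
\item P.J. Collins and A.W. Roscoe [1984], Criteria for metrisability, {\em Proc. Amer. Math. Soc.} 90, 631--640.
\item M. C\'uth [2014], Characterization of compact monotonically ($\omega$)-monolithic spaces using system of retractions, arXiv:1401.7501.
\item A. Dow, H. Junnila and J. Pelant [2006], Coverings, networks and weak topologies, {\em Mathematika} 53, 287--320.
\item R. Engelking [1989], {\em General Topology}, Heldermann, Berlin.
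\item G. Gruenhage [1984], Covering properties on $X^2\setminus\Delta$, $W$-sets, and compact subsets of $\Sigma$-products, {\em Topology Appl.} 17, 287--304.
\item G. Gruenhage [1987], A note on Gul'ko compact spaces, {\em Proc. Amer. Math. Soc.} 100, 371--376.
\item G. Gruenhage [2012], Monotonically monolithic spaces, Corson compacts, and $D$-spaces, {\em Topology Appl.} 159, 1559--1564.
\item J.E. Jayne and C.A. Rogers [1985], Borel selectors for upper semi-continuous set-valued maps, {\em Acta Math.} 155, 41--79.
\item P.S. Kenderov and W.B. Moors [1999], Fragmentability and sigma-fragmentability of Banach spaces, {\em J. London Math. Soc.} 60, 203--223.
\item A.G. Leiderman [1985], Everywhere dense metrizable subspaces of Corson compacta, {\em Mat. Zametki} 38, 440--449.
\item I. Namioka [1987], Radon--Nikod\'ym compact spaces and fragmentability, {\em Mathematika} 34, 258--281.
\item J. Orihuela, W. Schachermayer and M. Valdivia [1991], Every Radon--Nikodym Corson compact space is Eberlein compact, {\em Studia Math.} 98, 157--174.
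\item J. Orihuela, R.J. Smith and S. Troyanski [2012], Strictly convex norms and topology, {\em Proc. London Math. Soc.} 104, 197--222.
\item M. Raja [2003], Weak$^*$ locally uniformly rotund norms and descriptive compacta, {\em J. Funct. Anal.} 197, 1--13.
\item N.K. Ribarska [1987], Internal characterization of fragmentable spaces, {\em Mathematika} 34, 243--257.
\item M. Talagrand [1979], Espaces de Banach faiblement $\mathcal{K}$-analytiques, {\em Ann. of Math.} 110, 407--438.
\item V.V. Tkachuk [2009], Monolithic spaces and $D$-spaces revisited, {\em Topology Appl.} 156, 840--846.
\item V.V. Tkachuk [2012], Lifting the Collins--Roscoe property by condensations, {\em Topology Proc.} 42, 1--15.
\item S. Todor\v{c}evi\'c [1981], Stationary sets, trees and continuums, {\em Publ. Inst. Math. (Beograd)} 29(43), 249--262.
\item N.N. Yakovlev [1980], On bicompacta in $\Sigma$-products and related spaces, {\em Comment. Math. Univ. Carolin.} 21, 263--283.
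\end{list}

\end{document}
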